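# On the renormalizability of a supersymmetric Curci–Ferrari model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Curci–Ferrari model in $N=1$ superspace with gauge group $U(n)$ and prove with BRST methods that it is renormalizable to all orders. Where earlier massive superspace models need infinitely many parameters, we find 3 $Z$ factors, and only one in the Landau gauge. The gauge superfield needs no nonlinear renormalization, the mass parameter is not renormalized, and off-shell Green functions are infrared finite. We check the structure of the divergences at one loop.

---

The massive Yang–Mills model of Curci and Ferrari (CF) [1] is again in wide use, mainly as a description of Landau gauge correlators at low momenta [2]. Its BRST operator is not nilpotent, and its BRST invariant states include states of negative norm [3, 4]. Nevertheless it is renormalizable. De Boer, Skenderis, van Nieuwenhuizen and Waldron [4] proved this with 5 $Z$ factors, and Wschebor [5] later reduced the number to 3, or 2 in the Landau gauge.

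It was pointed out in [4] that such a model would be especially useful in superspace. There the gauge superfield $V$ is dimensionless, which causes two problems. Its lowest component has a $1/p^4$ propagator, so that supergraphs are infrared divergent even off shell. It is also renormalized nonlinearly, with infinitely many constants [6]. The first problem has been treated by a $\theta$-dependent rescaling of $V$ [7], by a nonlocal gauge, and by other regulators [8]. A CF action with mass term ${\rm tr}\,e^V$ was proposed in [4], but it lacked a gauge fixing term of the form $(\partial\cdot A)^2$, and its renormalization was left open. The strongest result we know is that of Capri et al. [9]. They proved that a gauge invariant mass term is renormalizable in the Landau gauge, provided it contains an infinite set of arbitrary parameters.

In this letter we give a supersymmetric CF model with finitely many parameters, for gauge group $U(n)$, $n\ge2$, and any gauge parameter $\xi\geq0$. We prove the following to all orders of perturbation theory.

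1. All ultraviolet divergences are removed by renormalizing the $SU(n)$ coupling, by one $Z$ factor for the fields of the gauge fixing sector, and by a constant shift of $e^V$ proportional to $\xi$. For $\xi=0$ only the first is needed.
2. Green functions at nonexceptional Euclidean momenta are infrared finite.

As in [4], we assume a regularization that respects the symmetries. We first construct the action and solve its Ward identity. We then reduce the number of $Z$ factors, check the result at one loop, and turn to the infrared. Matter fields and unitarity are discussed at the end.

The idea is to take $e^V$ as the elementary field. For $U(n)$ it is unconstrained and transforms linearly. This variable, together with gauge conditions of the type $\bar D^2e^{\pm V}+\phi=0$ and a Fayet–Iliopoulos term, was used by Siegel [10] to simplify the Feynman rules of an $N=2$ Higgs model. Counterterms were not analyzed there.

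We follow the conventions of [11], with weight $e^S$, and write $\int_V=\int d^4x\,d^4\theta$ and $\int_S=\int d^4x\,d^2\theta$. Let $H=e^V=1+w$ and $v={\rm tr}\,V/n$. Functions of $H$ are understood as power series in $w$. All other fields are chiral $n\times n$ matrices or their conjugates. They are the ghost $c$, the antighost $b$, the auxiliary field $\lambda$, and a set $\Psi=(\chi,\eta,\beta,\gamma)$ in which $\beta$ and $\gamma$ anticommute. The action is

$$S=S_{\rm YM}+S_\Psi+S_m+\delta\Xi, \tag{1}$$

where

$$S_{\rm YM}=\frac1{g^2}\int_S{\rm tr}\,\hat W^2+\frac n{2g_0^2}\int_V v\,{\cal D}v,\qquad {\cal D}=D^\alpha\bar D^2D_\alpha, \tag{2}$$

$$S_\Psi=\int_V{\rm tr}\,\big[\chi H^{-1}\bar\chi-\eta H^{-1}\bar\eta+\beta H^{-1}\bar\gamma-\gamma H^{-1}\bar\beta\big], \tag{3}$$

$$S_m=\int_V{\rm tr}\,(f^2H-\kappa V)+yf\int_S{\rm tr}\,\beta c+yf\int_{\bar S}{\rm tr}\,\bar c\bar\beta, \tag{4}$$

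$$\Xi=\int_V{\rm tr}\,H(b-\bar b)+y\int_S{\rm tr}\,\eta b-y\int_{\bar S}{\rm tr}\,\bar b\bar\eta. \tag{5}$$

Here $\hat W_\alpha$ is the traceless part of $i\bar D^2(H^{-1}D_\alpha H)$. The BRST operator $\delta$ is the antiderivation

$$\begin{aligned}
&\delta H=Hc-\bar cH,\qquad \delta c=-c^2,\qquad \delta\bar c=-\bar c^2,\\
&\delta b=\lambda,\qquad \delta\lambda=-f^2c,\qquad \delta\bar b=-\bar\lambda,\qquad \delta\bar\lambda=f^2\bar c,\\
&\delta\chi=\chi c,\qquad \delta\eta=\eta c+f\gamma,\qquad \delta\beta=-\beta c+f\eta,\qquad \delta\gamma=-\gamma c,\\
&\delta\bar\chi=-\bar c\bar\chi,\qquad \delta\bar\eta=-\bar c\bar\eta+f\bar\gamma,\qquad \delta\bar\beta=-\bar c\bar\beta+f\bar\eta,\qquad \delta\bar\gamma=-\bar c\bar\gamma.
\end{aligned} \tag{6}$$

The rule for $\lambda$ is that of the bosonic model. One finds $\delta^2b=-f^2c$ and $\delta^2\beta=f^2\gamma$, with the same relations for barred fields, while $\delta^2$ vanishes on $H,c,\chi,\eta,\gamma$.

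The terms $S_{\rm YM}$ and $S_\Psi$ are separately invariant. So is the $\kappa$ term, because $\delta\,{\rm tr}V={\rm tr}(c-\bar c)$. Finally,

$$\delta S_m=f^2\Big[\int_V{\rm tr}\,H(c-\bar c)+y\int_S{\rm tr}\,\eta c-y\int_{\bar S}{\rm tr}\,\bar c\bar\eta\Big]=-\delta^2\Xi, \tag{7}$$

so that $\delta S=0$.

In terms of $\Lambda=\lambda+cb$ and $\bar\Lambda=\bar\lambda-\bar b\bar c$ the action reads

$$\begin{aligned}
S={}&S_{\rm YM}+S_\Psi+\int_V{\rm tr}\,\big[f^2H-\kappa V+H(\Lambda+\bar\Lambda+b\bar c-c\bar b)\big]\\
&+y\int_S{\rm tr}\,(\eta\Lambda+f\beta c+f\gamma b)+y\int_{\bar S}{\rm tr}\,(\bar\Lambda\bar\eta+f\bar c\bar\beta+f\bar b\bar\gamma).
\end{aligned} \tag{8}$$

This form is symmetric under $(c,b,\beta,\gamma)\to(b,-c,\gamma,-\beta)$, which turns $\delta$ into an anti-BRST symmetry.

The auxiliary field imposes

$$E\equiv\bar D^2H+y\eta=0 .$$

The $\eta$ term in (3) then becomes $-y^{-2}\int_V{\rm tr}\,(\bar D^2H)H^{-1}(D^2H)$. Its quadratic part is the usual gauge fixing term, containing $(\partial\cdot A)^2$, with $y^2=\xi g^2$. The fields $\chi,\beta,\gamma$ act as Nielsen–Kallosh ghosts [12]. For $y=0$ all closed $\Psi$ loops cancel, and only the Faddeev–Popov fields remain.

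At tree level we take $\kappa=f^2$, which makes $H=1$ a stationary point. With $m^2=g^2f^2$, the propagator of the traceless part of $w$ is

$$\langle ww\rangle=-\frac{g^2}{p^2+m^2}\Big[1+(1-\xi)\frac{D^2\bar D^2+\bar D^2D^2}{p^2+\xi m^2}\Big]\delta^4(\theta_{12}). \tag{9}$$

For the trace part, replace $g$ by $g_0$ at fixed $y$ and $f$. The ghosts $b,c,\beta,\gamma$ have squared mass $y^2f^2=\xi m^2$, as in the bosonic model, and $\chi$ is massless. Thus (1) is renormalizable by power counting.

We now prove the first claim by induction on the number of loops. The regulator is taken to be supersymmetric, to modify only $S_{\rm YM}$ and $S_\Psi$, and to keep the $v$ term in (2) quadratic. Higher covariant derivatives with Pauli–Villars fields [13] are the standard choice. Logarithmic divergences are subtracted minimally.

Let $\phi$ run over $H,c,\Psi$ and their conjugates. Following Zinn-Justin [14], we add source terms $\sum\int{\rm tr}\,\phi^*\delta\phi$. The sources are called $K$ for $H$, $L$ for $c$, and $Y_\chi,Y_\eta,Y_\beta,Y_\gamma$ for $\Psi$. The effective action obeys

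$$\sum_\phi\int\frac{\partial\Gamma}{\partial\phi^*}\frac{\partial\Gamma}{\partial\phi}+\delta_{\rm lin}\Gamma=f^2\int_S{\rm tr}\,Y_\beta\gamma+f^2\int_{\bar S}{\rm tr}\,\bar Y_\beta\bar\gamma, \tag{10}$$

where $\delta_{\rm lin}$ is the linear second line of (6). The right-hand side is linear in the quantum fields and receives no corrections.

The $\lambda$ and $b$ field equations are also linear. They imply that loop corrections are independent of $\lambda$, and depend on $b$ only through

$$K-b+\bar b,\qquad Y_\eta-yb,\qquad \bar Y_\eta+y\bar b. \tag{11}$$

From now on $\phi^*$ denotes these shifted sources.

Suppose that the divergences with fewer than $l$ loops have been removed by an action of the form (1), with renormalized coefficients and shifted $H$. By the nonrenormalization theorem [11], the $l$-loop divergence $\Gamma({\rm div})$ is an integral $\int_V$ of a local expression of dimension at most 2. The counting is as follows.

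- The field $H$ has dimension 0 and $\kappa$ has dimension 2. The fields $c,b,\Psi$, all sources, and $f$ have dimension 1.
- The ghost number is $+1$ for $c,\gamma$; $-1$ for $b,\beta,K,Y_\chi,Y_\eta$; $0$ for $Y_\beta$; and $-2$ for $L,Y_\gamma$. Conjugate fields have the same ghost number.
- There is an $R$ symmetry under which $\theta$ has charge 1, $\Psi$ and $L$ have charge 2, and all other unbarred fields and sources are neutral.
- The phase of $\chi$ is a symmetry. For $f=0$, so are opposite phase rotations of $(\beta,\bar\gamma)$ and, independently, of $(\bar\beta,\gamma)$.

The only terms bilinear in sources that have ghost number zero are built from $Y_\beta$ and $\bar Y_\beta$. They have no room for a factor $f$, so the last symmetries exclude them. Hence

$$\Gamma({\rm div})=\Gamma_0[H,\Psi]+\sum_\phi\int{\rm tr}\,\phi^*\Delta\phi . \tag{12}$$

The same rules show that $K$ and $Y_\eta$ must be accompanied by one ghost $c$ or $\bar c$, and $Y_\beta$ by a factor $f$. The sources $L,Y_\chi,Y_\gamma$ do not occur, and $\Gamma_0$ contains no $c$.

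We extend $\Delta$ to an antiderivation and put $S_0=S_{\rm YM}+S_\Psi+S_m$. The $\lambda$ terms in the linearization of (10) cancel because of (11). What remains is

$$\{\delta,\Delta\}\phi=0,\qquad \delta\Gamma_0+\Delta S_0=0. \tag{13}$$

By themselves these equations would still allow an arbitrary redefinition of $H$. To exclude it we use a symmetry of (8), combined with a variant of Taylor's argument for the ghost vertex [15].

The Feynman rules with $\lambda$ differ from those with $\Lambda$ only by the vertex $\int_S{\rm tr}\,Ecb$ and its conjugate. The $\lambda$ equation shows that the contraction of $E$ with any field other than $\lambda$ vanishes, and $\lambda$ occurs in no vertex. So this vertex contributes to an irreducible graph only when $E$ is external. Since $E$ has dimension 1, a graph with an external $E$, a source and a ghost is superficially convergent. We may therefore compute $\Delta H$ and $\Delta\eta$ from (8).

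The action (8) is invariant under

$$c\to cG,\qquad \bar b\to G^{-1}\bar b,\qquad \beta\to G^{-1}\beta,\qquad \bar\gamma\to\bar\gamma G, \tag{14}$$

for any constant invertible matrix $G$, with all other fields fixed. It is independently invariant under the mirror transformation of $\bar c,b,\bar\beta,\gamma$. At first order in the sources we can treat the insertions $Hc$, $\bar cH$ and $\eta c$ separately. The divergence of each transforms like the insertion itself. A linear map of $c$ that commutes with all right multiplications is a left multiplication. Consequently

$$\Delta H=Xc-\bar c\bar X,\qquad \Delta\eta=\bar D^2(X_1c),\qquad \Delta\beta=f\bar D^2X_2,\qquad \Delta c=\Delta\chi=\Delta\gamma=0, \tag{15}$$

with mirror relations for the barred fields. The matrices $X,\bar X,X_1,X_2$ are functions of $H$ without derivatives.

The first equation in (13), applied to $H$, gives

$$(\delta X)c+\bar c\,\delta\bar X+\bar c(X-\bar X)c=0. \tag{16}$$

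Let $\ell(u)$ be the derivative of $X$ in the direction $Hu$. The $cc$ terms in (16) give $\ell(c)c=0$. This means that $\ell(u)u'=\ell(u')u$ for all matrices $u,u'$. Taking $u'=1$ gives $\ell(u)=\ell(1)u$, and hence $\ell(1)[u,u']=0$.

Commutators span the traceless matrices, which for $n\ge2$ include invertible ones. So $\ell=0$ and $X$ is constant. In the same way $\bar X$ is constant, and the $\bar cc$ terms then give $X=\bar X$. By rigid $U(n)$ invariance this constant is a multiple $a$ of the unit matrix.

Applied to $\eta$ and $\beta$, the same equation gives

$$\bar D^2[(\delta X_1)c]=0,\qquad f\bar D^2(\delta X_2-X_2c)+f\Delta\eta=0. \tag{17}$$

The terms containing $\bar D^2\bar c$ force first $X_1$ and then $X_2$ to be constant. Thus $\Delta\eta=\Delta\beta=0$, and likewise for their conjugates.

Let $N$ be the generator of constant shifts, defined by $NH=1$ and acting on no other field. We have shown that $\Delta=a[N,\delta]$. From (7) we get $N\delta S_0=f^2\int_V{\rm tr}(c-\bar c)=0$. The second equation in (13) therefore becomes

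$$\delta(\Gamma_0-aNS_0)=0. \tag{18}$$

The terms of (18) linear in $c$ and $\bar c$ say that $\Gamma_0-aNS_0$ is gauge invariant. The gauge invariant local functionals of this dimension are those of the general renormalizable action [16]: two gauge kinetic terms, the Fayet–Iliopoulos term, and matter kinetic terms. The other terms of (18) are proportional to $f$, and fix the ratios of the $\eta,\beta,\gamma$ kinetic terms to be those of (3).

We also note that $f$ enters loops only through the ghost mass $yf$, since ${\rm tr}\,H$ is linear in $w$. We arrive at

$$\begin{aligned}
\Gamma({\rm div})={}&aNS+\frac{z_g}{g^2}\int_S{\rm tr}\,\hat W^2+\frac{nz_0}{2g_0^2}\int_Vv{\cal D}v+z_\Psi S_\Psi\\
&+z_\chi\int_V{\rm tr}\,\chi H^{-1}\bar\chi-(z_\kappa\kappa+z'y^2f^2)\int_V{\rm tr}\,V,
\end{aligned} \tag{19}$$

where $S$ includes the source terms. A quadratic divergence, if the regulator produces one, must by (18) also multiply $\int_V{\rm tr}\,V$. It is cancelled by that term and we do not count it.

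All of (19) is absorbed by shifting $H\to H-a$ and changing coefficients in (1). The new action obeys the same identities, which completes the induction.

Most of the constants in (19) in fact vanish, as we now show at each order of the induction. The action is invariant under the rescaling

$$H\to tH,\qquad \lambda\to t^{-1}\lambda,\qquad (c,b,f,K)\to t^{-1/2}(c,b,f,K),\qquad (\Psi,y)\to t^{1/2}(\Psi,y),\qquad L\to tL, \tag{20}$$

with barred quantities scaling in the same way. Divergences are polynomial in $y$. It follows that $a$ is proportional to $y^2$ and that all the $z$'s are independent of $y$. In particular $a=0$ in the Landau gauge.

At $y=f=0$ the four fields in $\Psi$ have the same graphs up to signs, so $z_\chi=0$. Their closed loops cancel, so $z_g$ is the coupling renormalization of massless super Yang–Mills theory.

To find $z_0$ and $z_\kappa$ we may set $y=f=0$ and omit $\Psi$. We extend the BRST symmetry to an external doublet, in the spirit of [17]. Let $U$ be a real external superfield, with

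$$\delta U=\Upsilon,\qquad \delta\Upsilon=0,\qquad \delta H=Hc-\bar cH+\Upsilon H .$$

Replace $H$ by $e^{-U}H$ in $S_{\rm YM}$ and in the $\kappa$ term. The action remains invariant, and $U$ enters the graphs only through the replacement $\kappa\to\kappa+{\cal D}U/g_0^2$. Graphs with two such insertions are superficially convergent.

The only new source term that could diverge is $\Upsilon\,{\rm tr}\,KX_\Upsilon(H)$. It has no derivatives, so we can compute it for constant $\Upsilon$. The graphs are then those for $X$, with $c$ equal to $\Upsilon$ times the unit matrix. Hence $X_\Upsilon=a=0$, and $\delta\Gamma_0=0$. The terms of this equation that contain $\Upsilon$ are

$$\frac n{g_0^2}\int_V\Upsilon\,\big[(z_0-z_\kappa){\cal D}v-z_\kappa({\cal D}U+g_0^2\kappa)\big]=0. \tag{21}$$

Therefore $z_0=z_\kappa=0$.

The constant $z'$ comes from graphs with two mass insertions on a closed ghost loop. By power counting the vertex $Ecb$ does not contribute. According to (8), the loop is then that of a fundamental and an antifundamental matter field with mass $M=yf$.

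The same graphs arise if we set $f=0$ and add such pairs as true matter fields, together with massless copies of opposite statistics that cancel the $M$-independent loops. These fields have their own phase symmetries and pass through the above proof like $\chi$. But now $M$ can be replaced by an external chiral superfield without spoiling the Ward identity, as in [18]. The divergence would be $\int_VM\bar M\,{\rm tr}V$, which is not gauge invariant. Hence $z'=0$.

This leaves $z_g$, $z_\Psi$ and $a$. The second is equivalent to a renormalization of $\xi$. By (20), the third is equivalent to a multiplicative renormalization of $w$, because $H-a=(1-a)\,[1+w/(1-a)]$. There are thus 3 $Z$ factors, and the mass parameter $\kappa$ is not renormalized.

For $\xi=0$ the fields $\Psi$ can be dropped and $a$ vanishes, so only $z_g$ survives. The argument covers $f=\kappa=0$ as well. In the gauge $\bar D^2e^V=0$, massless super Yang–Mills theory therefore needs no field renormalization, linear or nonlinear.

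Equation (19) requires the same constant $a$ to appear in several unrelated graphs, each with a prescribed dependence on $H$. We test this at one loop for $g_0=g$, in a constant background $H={\rm diag}(h_j)$. At large momentum,

$$\langle w_{jk}w_{kj}\rangle=-\frac1{p^2}\big[g^2h_jh_k\Pi_{1/2}+y^2h_j\Pi_++y^2h_k\Pi_-\big]\delta^4(\theta_{12}). \tag{22}$$

Here $\Pi_+=\bar D^2D^2/\Box$, $\Pi_-=D^2\bar D^2/\Box$ and $\Pi_{1/2}=1-\Pi_+-\Pi_-$. The propagators $\langle c_{ki}\bar b_{ik}\rangle$ and $\langle\chi_{ik}\bar\chi_{ki}\rangle$ are the standard chiral ones multiplied by $h_k^{-1}$ and $h_k$, respectively.

Let $I$ denote the divergent part of $\int d^4p\,(2\pi)^{-4}(p^2+m^2)^{-2}$. At coincident points (22) gives $[y^2(h_j+h_k)-2g^2h_jh_k]\,I$. In each exchange graph the chiral line selects one of the projectors $\Pi_\pm$. The results are listed in Table 1.

| Graph | Integrand of $\Gamma({\rm div})$, divided by $I$ |
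|---|---|
| $w$–ghost loop with external $K$ and ghost | $-ny^2\,{\rm tr}\,K(c-\bar c)$ |
| $w$ loop on the $\kappa$ vertex | $ny^2\kappa\,{\rm tr}\,H^{-1}$ |
| $w$ loop on the $\chi\bar\chi$ vertex | ${\rm tr}\,\chi\big[y^2({\rm tr}H^{-1})H^{-1}+ny^2H^{-2}-2ng^2H^{-1}\big]\bar\chi$ |
| $w$–$\chi$ loop with external $\chi,\bar\chi$ | $-y^2({\rm tr}H^{-1})\,{\rm tr}\,\chi H^{-1}\bar\chi$ |

*Table 1. One-loop divergences, with field-independent terms omitted.*

The double trace terms cancel, and no term ${\rm tr}\,V$ appears. Since $N\,{\rm tr}V={\rm tr}H^{-1}$ and $NH^{-1}=-H^{-2}$, the remaining terms have the form (19), with

$$a=-n\xi g^2I,\qquad z_\Psi=-2ng^2I. \tag{23}$$

The first row, the second row, and the sum of the last two rows give three independent determinations of $a$, and they agree. As predicted, $z_\Psi$ does not depend on $\xi$.

We turn to the second claim, for $f\neq0$, using infrared power counting [19]. Under $p\to sp$, $\theta\to s^{-1/2}\theta$ with $s\to0$, every propagator on an internal line is $O(s^{-2})$. This holds for (9) even at $\xi=0$, whereas in the massless theory $\langle ww\rangle$ scales as $s^{-4}$.

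Consider a region of integration in which $J$ lines are soft, and shrink the hard subgraphs to points. For nonexceptional momenta all external legs meet in one point, to which $k_0\ge1$ soft lines are attached. Of the other points, let $P'$ be cubic chiral vertices $y\,\eta cb$ or their conjugates. The remaining $P$ points are full superspace integrals, with $k_i$ soft lines each. For points that come from hard loops, this is again the nonrenormalization theorem. The region scales with the power

$$4(J-P-P')-2J+2P+P'=k_0+\sum_{i=1}^P(k_i-2). \tag{24}$$

Derivatives at the vertices only increase this number. It is positive unless some $k_i=1$, which occurs only in graphs with a tadpole.

Tadpoles of chiral fields vanish, since their full superspace integral is zero. The $w$ tadpole is a multiple of $\int_V{\rm tr}\,w$, and its coefficient is infrared finite by the same count. We cancel it order by order with a finite choice of $\kappa-f^2$. This choice is consistent with (10), because the $\kappa$ term is invariant by itself. All remaining graphs are infrared convergent.

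Massless matter is easily included. Take chiral fields in an anomaly-free representation of $SU(n)$, coupled to $H/(\det H)^{1/n}$, with an invariant cubic superpotential. They have $R$ charge $2/3$ and their sources have $R$ charge $4/3$. This forbids every divergence that is linear in a matter field or contains its source. The proof is then unchanged, and (19) acquires only the usual matter wave function renormalization. The new chiral vertices count in (24) like $y\,\eta cb$. The $N=2$ and $N=4$ theories are therefore covered.

It was asked in [4] whether the CF model arises from a Higgs model. The supersymmetric version does, provided an indefinite metric is allowed. Introduce one more chiral matrix $Q$, and replace $f^2+\Lambda+\bar\Lambda$ in the first line of (8) by $f^2Q\bar Q+\Lambda\bar Q+Q\bar\Lambda$. The result is a gauge invariant $U(n)$ theory with a Fayet–Iliopoulos term, in which $Q,\Lambda,c,b$ are fundamental matter fields. The action (8) is its unitary gauge $Q=1$.

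The model should not be expected to be unitary. After shifting $w$ by $(\Lambda+\bar\Lambda)/f^2$, the field $\Lambda$ has a kinetic term of the wrong sign. The lowest components of $b-\bar b$, $\Lambda+\bar\Lambda$ and $c-\bar c$ form the same BRST triplet from which the negative norm states of [3, 4] are built.

We conclude that the renormalizability of the CF model extends to superspace, with no more $Z$ factors than in the bosonic case. At $f=\kappa=0$ the $U(1)$ multiplet is free, so the model is also a massive deformation of the $SU(n)$ theory. We have not studied the limit $f\to0$ of gauge invariant correlators, and we have not treated orthogonal, symplectic or exceptional groups, for which $e^V$ obeys nonlinear constraints.

## References

[1] G. Curci and R. Ferrari, Nuovo Cim. **32A** (1976) 151; **35A** (1976) 1.

[2] M. Peláez, U. Reinosa, J. Serreau, M. Tissier and N. Wschebor, arXiv:2106.04526.

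[3] I. Ojima, Z. Phys. **C13** (1982) 173.

[4] J. de Boer, K. Skenderis, P. van Nieuwenhuizen and A. Waldron, Phys. Lett. **B367** (1996) 175, hep-th/9510167.

[5] N. Wschebor, hep-th/0701127; M. Tissier and N. Wschebor, arXiv:0809.1880.

[6] O. Piguet and K. Sibold, Nucl. Phys. **B197** (1982) 257; J. W. Juer and D. Storey, Phys. Lett. **119B** (1982) 125; A. E. Kazantsev et al., arXiv:1805.03686.

[7] O. Piguet and K. Sibold, Nucl. Phys. **B248** (1984) 336; O. Piguet, hep-th/9611003.

[8] L. F. Abbott, M. T. Grisaru and D. Zanon, Nucl. Phys. **B244** (1984) 454; A. A. Slavnov and B. A. Faizullaev, Theor. Math. Phys. **53** (1982) 1161.

[9] M. A. L. Capri et al., *Renormalizability of $N=1$ super Yang–Mills theory in Landau gauge with a Stueckelberg-like field*, arXiv:1803.03077.

[10] W. Siegel, *Super Yang–Mills theory as a random matrix model*, hep-th/9502163.

[11] S. J. Gates, M. T. Grisaru, M. Roček and W. Siegel, *Superspace*, Benjamin/Cummings, 1983; M. T. Grisaru, W. Siegel and M. Roček, Nucl. Phys. **B159** (1979) 429.

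[12] N. K. Nielsen, Nucl. Phys. **B140** (1978) 499; R. E. Kallosh, Nucl. Phys. **B141** (1978) 141.

[13] V. K. Krivoshchekov, Theor. Math. Phys. **36** (1978) 745; P. West, Nucl. Phys. **B268** (1986) 113.

[14] J. Zinn-Justin, in *Trends in Elementary Particle Theory*, Lecture Notes in Physics **37**, Springer, 1975.

[15] J. C. Taylor, Nucl. Phys. **B33** (1971) 436.

[16] O. Piguet and K. Sibold, *Renormalized Supersymmetry*, Birkhäuser, 1986; J. Wess and J. Bagger, *Supersymmetry and Supergravity*, Princeton University Press, 1992.

[17] O. Piguet and K. Sibold, Nucl. Phys. **B253** (1985) 517.

[18] N. Seiberg, Phys. Lett. **B318** (1993) 469; S. Weinberg, Phys. Rev. Lett. **80** (1998) 3702.

[19] J. H. Lowenstein and W. Zimmermann, Commun. Math. Phys. **44** (1975) 73; J. H. Lowenstein, Commun. Math. Phys. **47** (1976) 53.
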